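\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\dd}{\mathrm d}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M_+}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\pair}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmq}{Remark}[section]
\newtheorem{example}[rmq]{Example}

\begin{document}

\title{A short proof of the convergence of\\ cluster coagulation dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Andreis, Iyer and Magnanini that the cluster coagulation process concentrates on solutions of a multi-type Flory equation. All mergers are recorded in one random measure of bounded mass on a compact space. A limit of this measure determines the whole limiting trajectory, so no tightness criterion in Skorokhod space is needed. A counting identity on the boundary of the space then shows that no clusters escape to infinity and that none return from it. The cluster space is any $\sigma$-compact metric space. The original statement omits a continuity hypothesis on the coagulation kernel, which its proof uses and without which it is false. We include this hypothesis, and show that it makes the original compactness assumption unnecessary.
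\end{abstract}

\section{Introduction}

In the Marcus--Lushnikov process~\cite{Marcus,Lushnikov}, finitely many particles merge in pairs at a rate that depends on their masses. For a wide class of rates, the empirical measure of a large system follows Smoluchowski's equation~\cite{Norris99}. If the rates grow quickly, a positive fraction of the mass passes in finite time to very large particles, the \emph{gel}, which may go on absorbing the small ones. The limiting equation then has a further loss term, and is named after Flory. Convergence to this equation was established by Norris~\cite{Norris00} and by Fournier and Giet~\cite{FG}.

Norris's \emph{cluster coagulation model}~\cite{Norris00} allows a particle to carry data besides its mass, such as a position. Andreis, Iyer and Magnanini~\cite[Theorem~2.3]{AIM} gave general conditions under which this process has subsequential limits, and under which these solve a \emph{multi-type Flory equation}. Their proof checks Jakubowski's tightness criterion by martingale estimates, shows that the limiting paths are continuous, and removes a truncation of the generator through an iterated limit of expectations.

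The only other proof known to us is that of Shi and Sun~\cite[Theorem~1]{SS}, who need a version for time-dependent kernels in their study of large deviations. It adapts the compactness argument of~\cite{AIM} and splits the limiting equation into five pieces, which are estimated separately. It also assumes more: a locally compact space, a continuous mass function, deterministic initial data, and compact-support and tail conditions on the kernel.

\subsection{Overview of our contribution}

Our proof rests on the fact that every merger lowers the number of clusters by one. We use this fact twice.
\begin{enumerate}
\item There are only $O(N)$ mergers in all. Their empirical measure, viewed on a compactification, is therefore tight for free, and one variance bound compares it with its compensator. The trajectory is a linear function of this measure. In Lemma~\ref{lem:limit} this gives convergence of the trajectories and continuity of the limit at once. The rest of the proof is deterministic.
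\item The number of clusters on the boundary of the compactification cannot increase, and it starts at zero. In Lemma~\ref{lem:boundary} this gives compact containment and identifies the gain term of the equation, without any estimate on its tails.
\end{enumerate}
The theorem as printed in~\cite{AIM} needs some amendments, chiefly that the whole kernel, and not only its total rate, be continuous. Section~\ref{sec:comparison} lists them, with counterexamples.

Several ingredients are borrowed. The empirical measure of the jumps, or \emph{flux}, and its balance equation are standard in large deviation theory~\cite{PR,BBBO,Heydecker}. Wagner~\cite{Wagner} describes the gel through a one-point compactification. Shi and Sun~\cite{SS} use a marked counting measure of mergers and a compactified space of mergers in their large deviation analysis. The monotonicity in Lemma~\ref{lem:cons}, and the device of subtracting a conserved quantity from the loss term, are taken from~\cite{AIM} and reproved here. What we believe to be new is the use of the limiting flux to \emph{construct} the limiting trajectory in this problem, together with the counting argument of Lemma~\ref{lem:boundary}.

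\subsection{Structure}
\begin{enumerate}
\item Section~\ref{sec:model} sets up the model and the equation.
\item Section~\ref{sec:results} states Theorem~\ref{thm:main} and compares it with the original.
\item Section~\ref{sec:proofs} contains the proof. Appendix~\ref{app} records the textbook facts on weak convergence and point processes that it uses.
\end{enumerate}

\subsection{The model, terminology and global assumptions}\label{sec:model}

\subsubsection{The cluster coagulation process}

Clusters are points of a metric space $E$, and all functions and kernels are Borel measurable. We are given a mass function $m:E\to(0,\infty)$ and a kernel $K(x,y,\dd z)$ from $E^2$ to $E$. The kernel is symmetric in $(x,y)$, has finite total rate $\bar K(x,y):=K(x,y,E)$, and satisfies $m(z)=m(x)+m(y)$ for $K(x,y,\cdot)$-a.e.\ $z$.

Fix $N\in\N$. When the clusters present are $x_1,\dots,x_n$, each \emph{ordered} pair $(x_i,x_j)$ with $i\neq j$ is replaced by a single cluster $z$ at rate $K(x_i,x_j,\dd z)/(2N)$. For the configuration at time $t$ we set
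\[
L^N_t:=\frac1N\sum_i\delta_{x_i},\qquad P^N_t:=\frac1{N^2}\sum_{i\ne j}\delta_{(x_i,x_j)}.
\]
Then $L^N$ is the normalised process $\bar{\mathbf L}^{(N)}$ of~\cite{AIM}.

\subsubsection{Notation and topologies}

We write $\M(Y)$ for the finite positive measures on $Y$, $\pair{f,u}$ for $\int f\,\dd u$, and $\|u\|$ for the total variation norm. We put
\[
\Ecal:=\{u\in\M(E):\pair{m,u}<\infty\},\qquad Kf(x,y):=\int f(z)\,K(x,y,\dd z).
\]
The kernel $K$ is \emph{weakly continuous} if $Kf$ is continuous for every $f\in C_b(E)$. In that case $\bar K$ is continuous.

The main text of~\cite{AIM} uses a metric for the vague topology, which presupposes local compactness, while its appendix uses the weak topology. We cover both. Spaces of measures on $E$ and $E^2$ carry either the weak topology or, if $E$ is locally compact, the vague topology. The path spaces $D([0,\infty);\cdot\,)$ carry the corresponding Skorokhod topology.

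\subsubsection{Global assumptions and the multi-type Flory equation}

\begin{assumption}\label{ass:global}
The following are in force throughout.
\begin{enumerate}
\item $E$ is $\sigma$-compact.
\item There is a constant $c$ such that $\|L^N_0\|\le c$ almost surely, for every $N$.
\item $L^N_0\to\mu$ weakly, in probability, for some $\mu\in\Ecal$.
\end{enumerate}
\end{assumption}

Given a function $\phi$ on $E^2$ and a path $(u_t)_{t\ge0}$ in $\M(E)$, the gain and loss terms are defined for $f\in C_c(E)$ by
\begin{align*}
\pair{f,Q^+(u_s)}&:=\tfrac12\pair{Kf,u_s\otimes u_s},\\
\pair{f,Q^-(u_s)}&:=\int f(y)\Big[\pair{\bar K(\cdot,y),u_s}+\pair{\phi(\cdot,y),u_0}-\pair{\phi(\cdot,y),u_s}\Big]u_s(\dd y).
\end{align*}
The multi-type Flory equation is $\partial_tu_t=Q^+(u_t)-Q^-(u_t)$.

\section{Statement of the main result}\label{sec:results}

\subsection{Concentration of trajectories}

\begin{defn}\label{def:sol}
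A path $(u_t)_{t\ge0}$ in $\M(E)$ \emph{solves the multi-type Flory equation with conserved quantity $\phi$} if, for all $f\in C_c(E)$ and $t\ge0$:
\begin{enumerate}
\item[(i)] $s\mapsto u_s(A)$ is measurable for every Borel set $A$;
\item[(ii)] $f(y)\pair{\bar K(\cdot,y),u_s}$ and $f(y)\pair{\phi(\cdot,y),u_0}$ are integrable with respect to $u_s(\dd y)\,\dd s$ on $E\times[0,t]$;
\item[(iii)] $\pair{f,u_t}=\pair{f,u_0}+\int_0^t\pair{f,Q^+(u_s)-Q^-(u_s)}\,\dd s$;
\item[(iv)] $\pair{\phi(\cdot,y),u_t}\le\pair{\phi(\cdot,y),u_0}$ for every $y\in E$.
\end{enumerate}
\end{defn}

\begin{defn}
A function $\phi$ on $E^2$ is \emph{conservative} if, for all $x,y,q\in E$,
\[
\phi(z,q)=\phi(x,q)+\phi(y,q)\qquad\text{for $K(x,y,\cdot)$-a.e.\ }z.
\]
A function $\psi$ is \emph{doubly sub-conservative} if, in the same sense,
\[
\psi(z,q)\le\psi(x,q)+\psi(y,q)\quad\text{and}\quad\psi(q,z)\le\psi(q,x)+\psi(q,y).
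\]
A \emph{control} is a doubly sub-conservative $\psi:E^2\to[0,\infty)$ with $\limsup_N\mathbb E\pair{\psi,P^N_0}<\infty$.
\end{defn}

\begin{assumption}[Conditions for compactness]\label{ass:tight}\leavevmode
\begin{enumerate}
\item There is a control $\phi'$ with $\bar K\le\phi'$.
\item There is a control $\phi''$ such that $\Ecal^*_n:=\{u\in\M(E^2):\pair{\phi'',u}\le n\}$ is compact for every $n\in\N$.
\end{enumerate}
\end{assumption}

\begin{assumption}[Conditions for concentration]\label{ass:flory}\leavevmode
\begin{enumerate}
\item Item~1 of Assumption~\ref{ass:tight} holds, and $K$ is weakly continuous.
\item There are a continuous conservative $\phi:E^2\to[0,\infty)$ and compact sets $C_k\subseteq E$ for which one of the following holds:
\begin{enumerate}
\item for every compact $C\subseteq E$,
\[
\limsup_{k\to\infty}\ \sup_{x\notin C_k,\ y\in C}|\bar K(x,y)-\phi(x,y)|<\infty;
\]
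\item there is a control $\phi^*$ such that, for every compact $C\subseteq E$,
\[
\lim_{k\to\infty}\ \sup_{x\notin C_k,\ y\in C}\frac{|\bar K(x,y)-\phi(x,y)|}{\phi^*(x,y)}=0.
\]
\end{enumerate}
\item Put $a_N(y):=\pair{\phi(\cdot,y),L^N_0}$ and $a(y):=\pair{\phi(\cdot,y),\mu}$. For every compact $C\subseteq E$, we have $\sup_C|a_N-a|\to0$ almost surely.
\end{enumerate}
\end{assumption}

\begin{thm}\label{thm:main}\leavevmode
\begin{enumerate}
\item Under Assumption~\ref{ass:tight}, every subsequence of $(L^N)$ has a further subsequence that converges in law in $D([0,\infty);\M(E))$. The limiting paths are Lipschitz in total variation. If $m$ is continuous or $K$ is weakly continuous, the convergence takes place in $D([0,\infty);\Ecal)$. If $K$ is weakly continuous or the topology is the vague one, Item~2 of Assumption~\ref{ass:tight} may be omitted.
\item Under Assumption~\ref{ass:flory}, the limit of any convergent subsequence is almost surely a solution of the multi-type Flory equation with conserved quantity $\phi$ and initial condition $\mu$.
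\end{enumerate}
\end{thm}

\subsection{Comparison with the original statement}\label{sec:comparison}

\begin{rmq}
Several hypotheses of~\cite[Theorem~2.3]{AIM} have been dropped. Item~2 of Theorem~\ref{thm:main} does not need $\phi''$, continuity of $\phi'$ or $\phi^*$, a moment bound on $\phi$, or $\pair{m,\mu}>0$. In the other direction, we have amended the printed statement, or fixed its reading, in four places.
\begin{enumerate}
\item \emph{Continuity of $K$.} In~\cite{AIM} only $\bar K$ is assumed continuous, but the passage to the limit in the gain term treats $Kf$ as continuous. Example~\ref{ex:counter} shows that the conclusion can fail otherwise. Weak continuity of $K$ is also assumed in~\cite{SS}. For locally compact $E$, it is equivalent to continuity of $\bar K$ and of $Kf$ for all $f\in C_c(E)$.
\item \emph{Finite mass.} In~\cite{AIM} the limits are always placed in $\Ecal$. Example~\ref{ex:counter} shows that this can fail when neither $m$ nor $K$ is continuous.
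\item \emph{The sets $C_k$ and the sign of $\phi$.} The proof in~\cite[Section~3.1.2]{AIM} takes the $C_k$ compact and $\phi\ge0$, and so do we. (If $C_k=E$ were always allowed, (a) and (b) would say nothing.) We use the sign of $\phi$ only for (iv), where it suffices that $\phi(\cdot,y)$ be bounded below. For signed $\phi$, our proof thus still gives (i)--(iii), and also (iv) in case~(a). We make no claim about (iv) for signed $\phi$ in case~(b).
\item \emph{The variable in \textup{(iv)}.} In~\cite{AIM} this inequality is printed with the integration in the second variable of $\phi$. As in~\cite{SS}, we integrate in the first, which is the conserved one. The two versions agree for symmetric $\phi$, and Example~\ref{ex:order} shows that the printed one fails in general.
\end{enumerate}
\end{rmq}

\begin{example}\label{ex:counter}
Let $A=\{0\}\cup\{1/n:n\in\N\}$ and $E=A\cup[2,3]$, with $m=1$ on $A$ and $m=2$ on $[2,3]$. Let $K(1/n,1/n,\cdot)$ be the uniform law on $\{2+j/n:1\le j\le n\}$. Let $K(x,y,\cdot)=\delta_2$ for all other $(x,y)\in A^2$, and $K=0$ off $A^2$. Take $L^N_0=\delta_{1/N}$, so that $\mu=\delta_0$. The space $E$ is compact and $\bar K=\one_{A^2}$ is continuous, so all the printed hypotheses of~\cite{AIM} hold with $\phi'=\phi''=1$ and $\phi=0$.

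The number of clusters in $A$ is a death chain that jumps from $k$ to $k-2$ at rate $k(k-1)/(2N)$. By the law of large numbers,
\[
L^N_t\longrightarrow\frac1{1+t}\,\delta_0+\frac t{2(1+t)}\,\mathrm{Leb}_{[2,3]}.
\]
Along this path $Q^+$ is a multiple of $\delta_2$, so (iii) fails. If we redefine $m(x)=1/(x-2)$ at the irrational points of $[2,3]$, the process is unchanged, but the limit has infinite mass for $t>0$.
\end{example}

\begin{example}\label{ex:order}
Let $E=\N$, with masses adding, and let $L^N_0=\delta_1$. Put $\ell(1)=1$ and $\ell(x)=3$ for $x\ge2$, and take $\bar K(x,y)=x\ell(y)+y\ell(x)$ and $\phi(x,y)=x\ell(y)$. Both assumptions hold, in case~(a), with $\phi'=\phi''=6xy$. Any limit $(u_t)$ has $u_t(\{1\})=1-2t+o(t)$ and $u_t(\{2\})=t+o(t)$. Hence $\pair{\phi(1,\cdot),u_t}\ge1+t+o(t)$, whereas $\pair{\phi(1,\cdot),u_0}=1$.
\end{example}

\begin{example}
Let clusters $(n,p),(n',p')\in\N\times\R^d$ merge at their centre of mass, at rate $(1+|p|)(1+|p'|)$. Start from $N$ clusters of mass one with independent standard Gaussian positions. Assumption~\ref{ass:flory} holds in case~(b), with $\phi=0$ and $\phi'=\phi^*=4(n+|p|^2)(n'+|p'|^2)$. Here two remote clusters can merge near the origin, so $Kf$ can be unbounded for $f\in C_c(E)$. Weak convergence alone therefore does not give convergence of the gain term, and the compact-support condition of~\cite{SS} fails. Lemma~\ref{lem:boundary} covers this situation with no extra work.
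\end{example}

\section{Proof of the main result}\label{sec:proofs}

Being separable and metrisable, $E$ embeds in $[0,1]^{\N}$. Let $\hat E$ be its closure there, and let $\partial:=\hat E\setminus E$. Then $\hat E$ is a compact metric space, and $\partial$ is Borel because $E$ is $\sigma$-compact. We regard measures on $E$ as measures on $\hat E$. Each $f\in C_c(E)$ is extended by zero, which makes it continuous on $\hat E$ (Lemma~\ref{lem:top}).

Put $\Phi_N:=\pair{\phi'+\phi''+\phi^*,P^N_0}$, where any control that the hypotheses do not supply is taken to be $0$. The sequence $(\Phi_N)$ is tight, by Markov's inequality.

\begin{lemma}\label{lem:cons}
Almost surely, $\pair{\phi'+\phi''+\phi^*,P^N_t}\le\Phi_N$ for all $t$. Under Assumption~\ref{ass:flory}, almost surely $\pair{\phi(\cdot,y),L^N_t}=a_N(y)$ for all $t$ and $y$.
\end{lemma}

\begin{proof}
Let $\psi$ be a control, and suppose that $x,y$ merge into $z$. In the sum $N^2\pair{\psi,P^N_t}$, the non-negative terms $\psi(x,y)$ and $\psi(y,x)$ disappear. For every other cluster $q$, the term $\psi(z,q)$ replaces $\psi(x,q)+\psi(y,q)$, and likewise with the arguments reversed. So the sum almost surely does not increase. The second claim holds for $y$ in a countable dense set because $\phi$ is conservative, and then for all $y$ by continuity.
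\end{proof}

\subsection{Compactness: proof of Item~1 of Theorem~\ref{thm:main}}

On the compact space $X:=[0,\infty]\times\hat E^3$, consider the flux and its compensator,
\[
\Pi^N:=\frac1N\sum\delta_{(s,x,y,z)},\qquad
\Gamma^N:=\tfrac12\,\dd s\,P^N_s(\dd x,\dd y)\,K(x,y,\dd z).
\]
The sum runs over all mergers $(x,y)\to z$, and $s$ is the time of the merger. For a measure $\Pi$ on $X$ and $t<\infty$, write $\Pi_t:=\Pi([0,t]\times\cdot\,)$, a measure on $\hat E^3$. With $\nu^N_t:=\int_0^tP^N_s\,\dd s$, we have
\begin{equation}\label{eq:prelimit}
L^N_t=L^N_0+\int(\delta_z-\delta_x-\delta_y)\,\dd\Pi^N_t,
\qquad
\Gamma^N_t=\tfrac12\,\nu^N_t(\dd x,\dd y)\,K(x,y,\dd z).
\end{equation}

\begin{lemma}\label{lem:limit}
Suppose that Item~1 of Assumption~\ref{ass:tight} holds. Every subsequence has a further subsequence along which the processes can be realised on one probability space so that, almost surely, the following holds. We have $\Phi_N\to\Phi<\infty$, and there is $\Pi\in\M(X)$ such that
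\begin{equation}\label{eq:balance}
\mu_t:=\mu+\int(\delta_z-\delta_x-\delta_y)\,\dd\Pi_t
\end{equation}
is a path in $\M(\hat E)$ that starts at $\mu$ and is Lipschitz in total variation. Whenever $t_N\to t<\infty$,
\begin{equation}\label{eq:conv}
L^N_{t_N}\to\mu_t,\qquad\Gamma^N_t\to\Pi_t,\qquad\nu^N_t\to\nu_t:=\int_0^t\mu_s\otimes\mu_s\,\dd s,
\end{equation}
weakly on $\hat E$, $\hat E^3$ and $\hat E^2$ respectively. Also $L^N_0\to\mu$ weakly on $E$.
\end{lemma}

\begin{proof}
There are at most $cN$ mergers, so $\|\Pi^N\|\le c$ and $\mathbb E\|\Gamma^N\|=\mathbb E\|\Pi^N\|\le c$. The vector $(L^N_0,\Pi^N,\Gamma^N,\Phi_N)$ is therefore tight in $\M(\hat E)\times\M(X)^2\times\R$. For $F\in C(X)$, the isometry for compensated point processes gives
\[
\mathbb E\big[\pair{F,\Pi^N-\Gamma^N}^2\big]=\frac1N\,\mathbb E\pair{F^2,\Pi^N}\le\frac{c\,\|F\|_\infty^2}N .
\]
Hence every limit in law of this vector has the form $(\mu,\Pi,\Pi,\Phi)$. By Skorokhod's representation theorem, we may assume that the convergence is almost sure along a subsequence. All our other objects are measurable functions of $(L^N_0,\Pi^N)$, so Lemma~\ref{lem:cons} and~\eqref{eq:prelimit} remain valid.

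Since $\bar K\le\phi'$, Lemma~\ref{lem:cons} shows that the time marginal of $\Gamma^N$ has density at most $\Phi_N/2$. The portmanteau theorem, applied to open time intervals, gives
\[
\Pi\big([s,t]\times\hat E^3\big)\le\tfrac12\Phi\,(t-s),\qquad0\le s\le t<\infty .
\]
So $\mu_0=\mu$ and $\|\mu_t-\mu_s\|\le\frac32\Phi|t-s|$. Moreover, $\Pi$ charges no single finite time, so $\Gamma^N_t\to\Pi_t$ and $\Pi^N_{t_N}\to\Pi_t$. By~\eqref{eq:prelimit}, $L^N_{t_N}\to\mu_t$, and in particular $\mu_t\ge0$. Finally, $\|P^N_s-L^N_s\otimes L^N_s\|\le c/N$, so $P^N_s\to\mu_s\otimes\mu_s$ for each $s$. Bounded convergence gives $\nu^N_t\to\nu_t$.
\end{proof}

From now on we work along this subsequence, at a fixed outcome for which the conclusions of Lemmas~\ref{lem:cons} and~\ref{lem:limit} hold.

\begin{lemma}\label{lem:boundary}
Suppose in addition that $K$ is weakly continuous. Then, for every $t$, we have $\mu_t(\partial)=0$ and
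\begin{equation}\label{eq:gain}
\one_E(z)\,\Pi_t(\dd x,\dd y,\dd z)=\tfrac12\,\nu_t(\dd x,\dd y)\,K(x,y,\dd z).
\end{equation}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:inside}
\Pi_t=\tfrac12\,\nu_t(\dd x,\dd y)\,K(x,y,\dd z)\qquad\text{on }E^2\times\hat E.
\end{equation}
Fix $f\in C(\hat E)$ and a compact set $C\subseteq E^2$. By Tietze's theorem, some $H\in C(\hat E^2)$ agrees with $Kf$ on $C$. Put $\chi_k:=(1-k\operatorname{dist}(\cdot,C))_+$ on $\hat E^2$. The function $Kf-H$ is continuous on $E^2$ and vanishes on the compact set $C$, so $\eps_k:=\sup_{E^2}\chi_k|Kf-H|$ tends to $0$. By~\eqref{eq:prelimit},
\[
\Big|\int\chi_k(x,y)f(z)\,\dd\Gamma^N_t-\tfrac12\pair{\chi_kH,\nu^N_t}\Big|\le\eps_k\,c^2t .
\]
Letting $N\to\infty$ and then $k\to\infty$, we get $\int\one_C(x,y)f(z)\,\dd\Pi_t=\frac12\int_CKf\,\dd\nu_t$. Since $E^2$ is $\sigma$-compact, this proves~\eqref{eq:inside}.

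Now evaluate~\eqref{eq:balance} on the boundary:
\[
0\le\mu_t(\partial)=\int\big(\one_\partial(z)-\one_\partial(x)-\one_\partial(y)\big)\,\dd\Pi_t .
\]
Where $x,y\in E$, the integrand vanishes almost everywhere by~\eqref{eq:inside}. Everywhere else it is at most $0$. It must therefore vanish $\Pi_t$-almost everywhere. Thus $\mu_t(\partial)=0$, and $\Pi_t$-almost everywhere we have $z\in E$ exactly when $x,y\in E$. Together with~\eqref{eq:inside}, this gives~\eqref{eq:gain}.
\end{proof}

\begin{proof}[Proof of Item~1 of Theorem~\ref{thm:main}]
It suffices to show that $L^N_{t_N}\to\mu_t|_E$ in the chosen topology whenever $t_N\to t$. As the limiting path is continuous, this amounts to locally uniform convergence, which implies Skorokhod convergence.

For the vague topology, the required convergence is contained in~\eqref{eq:conv}. For the weak topology, it follows from~\eqref{eq:conv} and Lemma~\ref{lem:top} once $\mu_t(\partial)=0$. If $K$ is weakly continuous, this is Lemma~\ref{lem:boundary}.

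Otherwise we use $\phi''$. The set $\{\phi''\le n\}\subseteq E^2$ is homeomorphic to the set of Dirac masses in $\Ecal^*_n$, so it is compact (Lemma~\ref{lem:top}). Let $B_n\subseteq E$ be its first projection, and put $b:=L^N_t(\hat E\setminus B_n)$. Counting the pairs with both members outside $B_n$, Lemma~\ref{lem:cons} gives $n\,b\,(b-1/N)\le\Phi_N$. Hence $b\le1/N+\sqrt{\Phi_N/n}$. Since $\hat E\setminus B_n$ is open,
\[
\mu_t(\partial)\le\mu_t(\hat E\setminus B_n)\le\sqrt{\Phi/n}\qquad\text{for every }n,
\]
and so $\mu_t(\partial)=0$.

It remains to bound the mass. Let $\xi:=(m\wedge R)\one_E$, where $R>0$. If $m$ is continuous, Lemma~\ref{lem:top} and subadditivity give
\[
\pair{\xi,\mu_t}\le\liminf_N\pair{\xi,L^N_t}\le\lim_N\pair{\xi,L^N_0}=\pair{\xi,\mu}.
\]
If $K$ is weakly continuous, then $\xi(z)\le\xi(x)+\xi(y)$ holds $\Pi_t$-almost everywhere by~\eqref{eq:gain}, and~\eqref{eq:balance} gives the same bound. Letting $R\to\infty$, we get $\int_Em\,\dd\mu_t\le\pair{m,\mu}<\infty$.
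\end{proof}

\subsection{Concentration of trajectories: proof of Item~2 of Theorem~\ref{thm:main}}

The gain term has already been found in~\eqref{eq:gain}, so only the loss term requires an argument. Since $\bar K-\phi$ is bounded on $C_k\times C$, both (a) and (b) imply the following: for every compact $C\subseteq E$ and every $\eps>0$, there is $M<\infty$ such that
\begin{equation}\label{eq:dom}
|\bar K-\phi|\le M+\eps\phi^*\qquad\text{on }E\times C .
\end{equation}
The function $a$ is continuous, being a uniform limit of continuous functions on each compact set.

\begin{proof}[Proof of Item~2 of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:limit} within the given convergent subsequence. By the preceding proof, the limit has the law of $(\mu_t)_{t\ge0}$. By Lemmas~\ref{lem:boundary} and~\ref{lem:top}, $L^N_t\to\mu_t$ weakly on $E$ and $\nu^N_t\to\nu_t$ weakly on $E^2$.

Let $U\subseteq E$ be the open set of points that have a compact neighbourhood. Choose increasing compact sets $D_j$ whose union is $E$ and whose interiors cover $U$. On the new probability space, $\sup_{D_j}|a_N-a|\to0$ in probability. After passing to a further subsequence, we may assume that this holds almost surely for every $j$.

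Let $f\in C_c(E)$ with $|f|\le1$, and put $h(x,y):=f(y)\big(\bar K(x,y)-\phi(x,y)\big)$. Take $M$ from~\eqref{eq:dom} with $C=\operatorname{supp}f$, and let $h_M$ be $h$ truncated to $[-M,M]$. By Lemma~\ref{lem:cons}, $\pair{|h-h_M|,\nu^N_t}\le\eps t\Phi_N$. By Lemma~\ref{lem:top}, it follows that $\pair{|h-h_M|,\nu_t}\le\eps t\Phi$. Since $h_M\in C_b(E^2)$ and $\eps$ is arbitrary,
\begin{equation}\label{eq:ui}
h\in L^1(\nu_t)\qquad\text{and}\qquad\pair{h,\nu^N_t}\to\pair{h,\nu_t}.
\end{equation}
By symmetry and the conservation law in Lemma~\ref{lem:cons},
\begin{align*}
\int\big(f(x)+f(y)\big)\,\dd\Gamma^N_t&=\int f(y)\bar K(x,y)\,\dd\nu^N_t\\
&=\pair{h,\nu^N_t}+\int_0^t\!\!\int f(y)\Big(a_N(y)-\frac{\phi(y,y)}N\Big)L^N_s(\dd y)\,\dd s .
\end{align*}
If $f$ is supported in some $D_j$, we may let $N\to\infty$, using~\eqref{eq:conv} and~\eqref{eq:ui}, to obtain
\begin{equation}\label{eq:loss}
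\int\big(f(x)+f(y)\big)\,\dd\Pi_t=\pair{h,\nu_t}+\int_0^t\pair{fa,\mu_s}\,\dd s .
\end{equation}
For general $f$, the function $\operatorname{sgn}(f)(|f|-\delta)_+$ is supported in a compact subset of $U$, hence in some $D_j$. Letting $\delta\downarrow0$, dominated convergence extends~\eqref{eq:loss} to $f$.

We can now read off Definition~\ref{def:sol}. Property~(i) holds because the path is Lipschitz in total variation. Property~(ii) holds because $\frac12\pair{\bar K,\nu_t}\le\|\Pi_t\|$ by~\eqref{eq:gain}, and because $fa$ is bounded. The right-hand side of~\eqref{eq:loss} is therefore $\int_0^t\pair{f,Q^-(\mu_s)}\,\dd s$, while~\eqref{eq:gain} gives $\int f(z)\,\dd\Pi_t=\int_0^t\pair{f,Q^+(\mu_s)}\,\dd s$. So~(iii) is the identity~\eqref{eq:balance} tested against $f$. Finally, every $y\in E$ lies in some $D_j$, so Lemmas~\ref{lem:top} and~\ref{lem:cons} give
\[
\pair{\phi(\cdot,y),\mu_t}\le\liminf_N\pair{\phi(\cdot,y),L^N_t}=\lim_Na_N(y)=\pair{\phi(\cdot,y),\mu},
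\]
which is~(iv).
\end{proof}

\appendix
\section{Standard facts}\label{app}

Besides the portmanteau theorem and Tietze's extension theorem, we used the following results.
\begin{enumerate}
\item If $Y$ is a compact metric space, then $\M(Y)$ is Polish in the weak topology, and the sets $\{u:\|u\|\le r\}$ are compact.
\item A tight sequence of random elements of a Polish space has a subsequence that converges in law. This subsequence can be realised on one probability space, with the same individual laws, so that it converges almost surely~\cite[Theorems~5.1 and~6.7]{Billingsley}.
\item Let $\mathcal N$ be a marked point process with a bounded number of points, whose compensator $\mathcal C$ is absolutely continuous in time. For bounded measurable $F$, we have $\mathbb E\pair{F,\mathcal C}=\mathbb E\pair{F,\mathcal N}$ and $\mathbb E[\pair{F,\mathcal N-\mathcal C}^2]=\mathbb E\pair{F^2,\mathcal N}$~\cite[Section~II.1]{JS}.
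\end{enumerate}
The following elementary lemma was applied with $Y=E$ and $Y=E^2$.

\begin{lemma}\label{lem:top}
Let $Y$ be a dense Borel subset of a compact metric space $\hat Y$.
\begin{enumerate}
\item Suppose that $u_N\in\M(Y)$ converge to $u$ weakly on $\hat Y$. Then $\int_Y\xi\,\dd u\le\liminf_N\pair{\xi,u_N}$ for every continuous $\xi:Y\to[0,\infty)$. If $u(\hat Y\setminus Y)=0$, then $u_N\to u$ weakly on $Y$.
\item Every $f\in C_c(Y)$, extended by zero, is continuous on $\hat Y$.
\item The map $p\mapsto\delta_p$ is a homeomorphism of $Y$ onto a weakly closed subset of $\M(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. An open set $V\subseteq Y$ has the form $\hat V\cap Y$ with $\hat V$ open in $\hat Y$, so $\liminf u_N(V)\ge u(\hat V)\ge u(V)$. Taking $V=\{\xi>r\}$ and integrating over $r$ gives the first claim. The second follows from the portmanteau theorem on $Y$.

2. The function $f$ is uniformly continuous for the metric of $\hat Y$, so it has a continuous extension. By density, this extension vanishes off the compact set $\operatorname{supp}f$.

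3. The map is clearly continuous and injective. Suppose that $\delta_{p_k}\to u$, and let $p$ be in the support of $u$. Every open neighbourhood of $p$ has positive $u$-measure, and so contains $p_k$ for all large $k$. Hence $p_k\to p$ and $u=\delta_p$.
\end{proof}

\end{document}
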